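# The complexity of the conjugacy problem in Higman's group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time algorithm that decides conjugacy in Higman's group whenever one of the two inputs is not conjugate into one of the four standard Baumslag–Solitar subgroups. This proves a conjecture of Diekert, Myasnikov and Weiß in a stronger form. The exception cannot be removed unless P = NP: we show that the conjugacy problem is coNP-hard, both in Higman's group and in the Baumslag–Gersten group. For compressed inputs, the full conjugacy problem of Higman's group is polynomial-time equivalent to divisibility in power circuits.

## 1. Introduction

Higman's group [Hi] is
$$H=\langle a_0,a_1,a_2,a_3\mid a_ia_{i+1}a_i^{-1}=a_{i+1}^2,\ i\in\mathbb Z/4\rangle .$$
Inverting the generators gives the presentation used in [Ba]. Each subgroup $V_i=\langle a_i,a_{i+1}\rangle$ is isomorphic to $BS(1,2)$. We call an element of $H$ *elliptic* if it is conjugate into some $V_i$.

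A *compressed word* is a product $a_{i_1}^{n_1}\cdots a_{i_k}^{n_k}$ whose exponents are given by power circuits (see §2). Ordinary words are a special case. We write DIV for the problem of deciding whether one integer divides another, both being given by power circuits.

### Previous results

- Diekert, Laun and Ushakov [DLU] solved the word problem of $H$ in time $O(n^6)$.
- Baker [Ba] proved that the conjugacy problem of $H$ is decidable, with no worst-case complexity bound. He also gave an $O(n^7)$ algorithm on a strongly generic set of inputs.
- Diekert, Myasnikov and Weiß [DMW2, Example 3] conjectured that conjugacy is decidable in polynomial time for all hyperbolic elements of the splitting
$$H=\langle a_0,a_1,a_2\rangle *_{\langle a_0,a_2\rangle}\langle a_2,a_3,a_0\rangle ,$$
that is, for elements not conjugate into either factor. Baker notes that his results leave this unresolved.
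- The Baumslag–Gersten group $BG=\langle a,t,\tau\mid tat^{-1}=a^2,\ \tau a\tau^{-1}=t\rangle$ is a one-relator group with word problem in P [MUW2]. In [DMW1] its conjugacy problem is shown to be non-elementary under the unproved assumption that DIV is non-elementary.

To my knowledge, neither of these conjugacy problems, nor DIV, was known to be intractable under a standard complexity assumption.

### New results

**Theorem A.** There is a deterministic polynomial-time algorithm which, given compressed words $x,y$, decides whether each is elliptic. If at least one is not elliptic, it decides whether they are conjugate in $H$, and if so outputs a conjugator as a compressed word.

Each $V_i$ lies in a factor of the splitting above, so Theorem A proves the conjecture of [DMW2]. It also covers all non-elliptic elements of the two factors, and it allows compressed input.

**Theorem B.** The conjugacy problem of $H$, for ordinary words, is coNP-hard under polynomial-time many-one reductions. So are the conjugacy problem of $BG$ and the problem DIV.

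**Theorem C.** The conjugacy problem of $H$ for compressed words is polynomial-time Turing equivalent to DIV. The conjugacy problem of $H$ for ordinary words is solvable in elementary time if and only if DIV is.

We do not optimize the degree of the polynomial in Theorem A. Whether DIV is elementary remains open.

The proof of Theorem A uses the CAT(0) square complex of $H$ studied by Martin [Ma]. Two axes of the same element bound a flat region, and certain integer labels grow like a tower of exponentials towards its boundary. This bounds the width of the region, and can be seen as a quantitative form of Martin's theorem that the complex has no periodic flats. The main work is to reconstruct the region from its two sides without performing divisions and without letting the circuits grow exponentially.

## 2. Arithmetic

A *circuit* is a finite sequence of integer-valued gates. Each gate is $0$, $1$, the sum or difference of two earlier gates, or $2^g$ for an earlier gate $g\ge0$. Circuits and the power circuits of [MUW1] can be converted into each other in polynomial time [MW]. We use one theorem about them: *two gates can be compared in polynomial time* [MUW1].

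Put $\operatorname{tow}(0)=1$ and $\operatorname{tow}(k+1)=2^{\operatorname{tow}(k)}$. In a circuit with $N$ gates, every gate has absolute value at most $\operatorname{tow}(N)$.

For $0\neq r\in\mathbb Z[1/2]$, let $\nu(r)$ be the 2-adic valuation, and put
$$\lambda(r)=\lfloor\log_2|r|\rfloor,\qquad \operatorname{odd}(r)=2^{-\nu(r)}r .$$
The *weight* $w(r)$ is the least number of terms in an expression $r=\sum\pm2^{e_j}$ with $e_j\in\mathbb Z$. There is a unique such expression in which any two exponents differ by at least 2. It is called the *non-adjacent form* (NAF), and it has exactly $w(r)$ terms [Re].

The terms of a NAF with exponent less than $h$ have a sum of absolute value less than $2^h$. Hence, for integers $n$ and $h\geq 0$,
$$
\begin{gathered}
w(r\pm s)\le w(r)+w(s),\qquad w(2^nr)=w(r),\\
w(\lfloor r\rfloor)\le w(r)+1,\qquad w(n\bmod 2^h)\le w(n)+1 .
\end{gathered}\tag{1}
$$

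The idea of controlling circuit size by weights comes from [DLU]. We need it in the following form.

**Lemma 2.1.**

(a) A gate of a circuit with $N$ gates has weight at most $(N+1)^2$.

(b) Consider a computation that starts from gates of a circuit of size $N$ and performs $T$ operations. Each operation is a comparison or one of
$$r\pm s,\qquad 2^nr\ \ (n\in\mathbb Z),\qquad \lfloor r\rfloor,\qquad \nu(r),\qquad \lambda(r).$$
Given $W$, the computation can be carried out in time polynomial in $N+T+W$, stopping at the first number of weight greater than $W$ if there is one. The results are obtained in NAF, with gates as exponents.

*Proof.* (a) Every gate is an integer combination of $1$ and the exponential gates, with computable coefficients of absolute value at most $2^N$. Write the coefficients in binary. This *expands* the gate into at most $(N+1)^2$ terms $\pm2^{g+k}$, where $g$ is a gate or $0$, and $0\le k\le N$.

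(b) We first *normalize* a sum of $L$ terms $\pm2^{e_j}$ whose exponents are gates. Sort the exponents, and cut the list wherever consecutive exponents differ by more than $L+2$. The differences within a piece are found by comparisons. A piece with least exponent $e$ and greatest exponent $e'$ equals $2^e$ times an integer with $O(L^2)$ bits. Its NAF is therefore computable, and has exponents in $[e,e'+L]$. The concatenation of these NAFs is the NAF of the sum. Each of its exponents has the form $e_j+k$ with $0\le k=O(L^2)$.

Now maintain one growing circuit, of current size $N'$, and store each number as a NAF with gates as exponents.

- For $r\pm s$, concatenate and normalize. A comparison reads the leading sign of a difference.
- For $2^nr$, build a gate for $n$ and add it to each exponent of $r$. This takes $O(W)$ gates.
- For $\lfloor r\rfloor$, discard the terms with negative exponent, subtract $1$ if their sum is negative, and normalize.
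- The number $\nu(r)$ is the least exponent. The number $\lambda(r)$ is the greatest exponent, minus 1 if the two leading terms have opposite signs. Expand this gate and normalize. Inputs are treated in the same way.

Do all expansions and normalizations on a scratch copy. Add only the exponents of the final NAF to the main circuit, and only if there are at most $W$ of them. Each operation then adds $O(W\log(N'+W))$ gates, so $N'$ stays polynomial in $N+T+W$. ∎

By (a), any number produced in polynomial time has polynomial weight. A bounded number of successive operations or polynomial-time subroutines therefore needs no further analysis. We only have to bound weights inside loops.

## 3. Paths in the square complex

Write the elements of $V_i\cong\mathbb Z[1/2]\rtimes\mathbb Z$ as $(r,m)_i=a_{i+1}^ra_i^m$, where $a_{i+1}^{2^eu}$ means $a_i^ea_{i+1}^ua_i^{-e}$. Then
$$(r,m)(s,n)=(r+2^ms,\ m+n).$$
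In particular,
$$a_i^{\beta}a_{i+1}^{\gamma'}=a_{i+1}^{\gamma}a_i^{\beta'}\iff \beta=\beta'\ \text{ and }\ \gamma=2^\beta\gamma'. \tag{2}$$

### 3.1 The complex

Let $X$ be the square complex whose squares are the elements $g\in H$, whose edges of *type* $i$ are the cosets $g\langle a_i\rangle$, and whose vertices of *type* $i$ are the cosets $gV_i$. Incidence is given by inclusion. The complex $X$ is CAT(0); see [BH, II.12.17(6)] and [Ma, §1.1]. The group $H$ acts on it preserving types, and acts freely on the squares.

The edge $g\langle a_i\rangle$ joins $gV_{i-1}$ to $gV_i$. We call $gV_i$ its *head*. The edges at a vertex of type $i$ have types $i$ and $i+1$.

We use three standard facts about CAT(0) square complexes [Sa].

- **(F1)** Each hyperplane separates $X$ into two half-spaces. An edge path is geodesic in the 1-skeleton if and only if it crosses no hyperplane twice.
- **(F2)** The carrier of a hyperplane is the product of the hyperplane with an interval. Each of its two sides contains every geodesic edge path between two of its vertices.
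- **(F3)** Two hyperplanes cross if and only if all four intersections of their half-spaces are non-empty.

The edges dual to a hyperplane have types $i$ and $i+2$ for some $i$, so the hyperplane has a *parity*. One side of its carrier consists of edges of type $i+1$ and the other of edges of type $i-1$. Hence no element of $H$ exchanges the two sides.

Hyperplanes of the same parity $\varepsilon\in\{0,1\}$ are disjoint, so they are the edges of a dual tree $T_\varepsilon$. By (F1), $X$ embeds equivariantly as a subcomplex of $T_0\times T_1$. A square $e\times f$ of the product lies in $X$ exactly when the hyperplanes $e$ and $f$ cross.

### 3.2 Cycles and moves

A *cycle for* $x\in H$ is an expression
$$x=g_0\,u_1\cdots u_\ell\,g_0^{-1},\qquad u_j=(r_j,m_j)_{i_j}\in V_{i_j},$$
where $\ell\geq 2$, the element $g_0$ is given as a compressed word, and $i_{j+1}=i_j\pm1$ for all $j$ modulo $\ell$. Its *weight* is $\sum_j(w(r_j)+w(m_j))$. A compressed word becomes a cycle once we insert trivial entries.

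Extend the $u_j$ periodically, and define for all $j\in\mathbb Z$
$$g_j=g_{j-1}u_j,\qquad v_j=g_jV_{i_j},\qquad E_j=V_{i_j}\cap V_{i_{j+1}},\qquad e_j=g_jE_j .$$
Each $E_j$ is one of the groups $\langle a_i\rangle$, and $e_j$ is an edge from $v_j$ to $v_{j+1}$. So the cycle describes a bi-infinite edge path with $xv_j=v_{j+\ell}$. Replacing $(g_0;u_1,\dots,u_\ell)$ by $(g_0u_1;u_2,\dots,u_\ell,u_1)$ only reindexes the path; we call this a *rotation*.

There are two moves at an index $j$. Each changes the path at $v_j$ and at all its translates under $\langle x\rangle$. If necessary we rotate before the move and rotate back afterwards.

**Cancellation.** We have $e_{j-1}=e_j$ if and only if $E_{j-1}=E_j$ and $u_j\in E_j$. In that case replace $u_{j-1},u_j,u_{j+1}$ by their product in $V_{i_{j-1}}$. If $\ell=2$, we instead obtain a conjugate of $x$ in some $V_i$, and stop.

**Flip.** Suppose $E_{j-1}\ne E_j$, which forces $\ell\ge4$. The edges $e_{j-1},e_j$ lie in a common square if and only if $u_j=u'u''$ with $u'\in E_{j-1}$ and $u''\in E_j$. That square is $g_{j-1}u'$. Replace $u_{j-1},u_j,u_{j+1}$ by $u_{j-1}u',\,1,\,u''u_{j+1}$, and replace $i_j$ by $i_j+2$. This pushes the path across the square.

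For $u_j=(r,m)_i$, the factorization in a flip must be $a_{i+1}^r\cdot a_i^m$ or $a_i^m\cdot a_{i+1}^{2^{-m}r}$, according to the order of the two edge groups. So the test is whether one exponent is an integer.

By (1), neither move increases the weight. We keep $g_0$ as an unevaluated product. By Lemma 2.1, **any polynomial number of moves can be tested and performed in polynomial time.**

An *axis* of $x$ is a bi-infinite geodesic edge path $(v_j)$ with $xv_j=v_{j+\ell}$ for some $\ell>0$. An element with an axis has unbounded orbits, so it is not elliptic.

**Lemma 3.1.** Given a compressed word $x$, one can do the following in polynomial time.

(a) Decide whether $x\in V_i$, and if so compute $(r,m)$ with $x=(r,m)_i$. In particular, one can decide whether $x=1$.

(b) Either conjugate $x$ into some $V_i$, or find a cycle for $x$ whose path is an axis.

*Proof.* (b) Start with any cycle for $x$, and suppose its path is not geodesic. Choose $j<k$ with $e_j,e_k$ dual to the same hyperplane and $k-j$ minimal. The path between these two edges is geodesic, so by (F2) it lies in one side of the carrier. Its edges therefore have the opposite parity to $e_j$, which gives $k\le j+\ell$. If $k=j+\ell$, then $x$ would exchange the two sides of the hyperplane. Hence $k<j+\ell$.

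The subpath $e_j,\dots,e_k$ runs around three sides of a row of $k-j-1$ squares in the carrier. We can thus flip at $j+1,\dots,k-1$ in turn and then cancel at $k$. Since $k<j+\ell$, the translates of these flips do not affect this subpath.

The algorithm tries this sequence of moves for all $0\le j<\ell$ and $j<k<j+\ell$. A success either shortens the cycle or conjugates $x$ into some $V_i$. If there is no success, the path is an axis. In total $O(\ell^4)$ moves are tried.

(a) Write $x=u_1\cdots u_\ell$ with $i_1=i_\ell=i$ and $i_{j+1}=i_j\pm1$ for $j<\ell$. This describes a finite path from $V_i$ to $xV_i$. The same procedure, applied at interior indices, makes it geodesic. Then $x\in V_i$ if and only if a single entry remains, and that entry is $x$. ∎

Part (a) is essentially the result of [DLU]. The next lemma is a version of the single-candidate argument in [DMW1] and [Ba].

**Lemma 3.2.** There is a polynomial-time procedure MATCH which takes cycles for $x$ and $y$, and either fails or outputs $z$ with $zxz^{-1}=y$. It succeeds whenever both paths are axes and some conjugator from $x$ to $y$ maps the first onto the second.

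*Proof.* Rotate the first cycle so that $v_1$ is the head of $e_0$ or of $e_1$. Suppose $z$ is a conjugator mapping the first axis onto the second, and use primes for the second cycle. After multiplying $z$ by a power of $y$, and for a suitable rotation of the second cycle, we have $zv_j=v'_j$ for all $j$. We try all rotations. Conjugating by $g_0$ and $g_0'$, we may assume $g_0=g'_0=1$.

Then $z\in E_0$ and $zu_1\in u_1'E_1$. Write $u_1=(r,m)_i$ and $u_1'=(r',m')_i$. There are three cases.

- If $E_0=\langle a_{i+1}\rangle$ and $E_1=\langle a_i\rangle$, then $z=a_{i+1}^{r'-r}$.
- If $E_0=\langle a_i\rangle$ and $E_1=\langle a_{i+1}\rangle$, then $z=a_i^{m'-m}$.
- If $E_0=E_1=\langle a_i\rangle$, then $r,r'\neq0$ because axes do not backtrack, and $z=a_i^{\nu(r')-\nu(r)}$.

So each rotation gives at most one candidate, which we test by Lemma 3.1(a). ∎

### 3.3 Start of the proof of Theorem A

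Apply Lemma 3.1(b) to $x$ and $y$. This decides which of them are elliptic. If exactly one is, they are not conjugate. So suppose we have cycles describing an axis $P$ of $x$ and an axis $P_y$ of $y$.

Let $\ell_\varepsilon$ be the number of edges of parity $\varepsilon$ in one period of $P$. By (F1), the projection of $P$ to $T_\varepsilon$ does not backtrack. If $\ell_\varepsilon>0$, this projection is the unique translation axis $A_\varepsilon$ of $x$ in $T_\varepsilon$. If $\ell_\varepsilon=0$, it is a vertex fixed by $x$.

Thus $\ell_\varepsilon$ is the translation length of $x$ on $T_\varepsilon$, which is a conjugacy invariant. We may assume that $x$ and $y$ have the same $\ell_0$ and $\ell_1$. Put $\ell=\ell_0+\ell_1$. Section 4 treats the case where both are positive, and Section 5 the case where one is zero.

## 4. Elements that translate in both trees

Suppose $\ell_0,\ell_1>0$. Identify $A_0\times A_1$ with the square-tiled plane, so that $v_0$ is the origin and $x$ acts as translation by $(\ell_0,\ell_1)$.

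A *staircase* is a bi-infinite lattice path with steps $(1,0)$ and $(0,1)$ that is invariant under this translation. We index its vertices by the sum of their coordinates. The axes of $x$ are exactly the staircases contained in $X$.

A cell $e\times f$ lies on one side of a staircase or the other according to whether the staircase crosses $e$ before or after $f$. For staircases $P',Q$, let $R(P',Q)$ be the set of cells for which the two orders differ. These are the cells between $P'$ and $Q$, and they form finitely many $\langle x\rangle$-orbits. Let $d_P(e\times f)=|j-k|$, where $e_j$ and $e_k$ are the edges of $P$ crossing $e$ and $f$.

**Lemma 4.1.** Let $Q$ be an axis of $x$. Every cell of $R(P,Q)$ is a square of $X$. One can transform $P$ into $Q$ by flipping once across each orbit of these cells, in order of non-decreasing $d_P$.

*Proof.* If $e\times f\in R(P,Q)$, then $P\cup Q$ meets all four intersections of half-spaces of $e$ and $f$. So $e\times f\subset X$ by (F3).

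Suppose we have reached an axis $P'\neq Q$ with $R(P',Q)\subseteq R(P,Q)$. Choose $e\times f\in R(P',Q)$ with $d_P$ minimal. Say $P'$ and $P$ cross $e$ before $f$; the other case is symmetric.

Suppose $P'$ crosses an edge $e'$ of $A_0$ between $e$ and $f$. Then $Q$ crosses $f,e,e'$ in this order, so $e'\times f\in R(P',Q)\subseteq R(P,Q)$. Therefore $P$ crosses $e,e',f$ in this order, which contradicts minimality. An edge $f'$ of $A_1$ crossed in between is excluded in the same way, using $e\times f'$.

So $P'$ crosses $e$ and $f$ consecutively, along two sides of the square $e\times f$. The flip across this square removes exactly its orbit from $R(P',Q)$. ∎

**Lemma 4.2.** There is a polynomial $D$ in the input size with the following property. If $zxz^{-1}=y$, then the axis $Q=z^{-1}P_y$ of $x$ passes through a point $(t,-t)$ with $|t|\le 2D+3$.

*Proof.* Call an edge of the plane *inner* if both cells containing it belong to $R(P,Q)$. These two cells are squares $g$ and $ga_i^\beta$ of $X$, where $i$ is the type of the edge and $\beta\ne0$. Call $|\beta|$ the *label* of the edge. Labels are unchanged when the whole configuration is translated by an element of $H$.

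*Step 1: an inner edge with an endpoint on $P\cup Q$ has label at most $\operatorname{tow}(D)$, for a polynomial $D$.*

Suppose the endpoint $v$ lies on $P$. Translating by a power of $x$, we may assume $v\in\{v_0,\dots,v_{\ell-1}\}$. If a cell $e\times f$ has $v$ as a corner, then $P$ crosses each of $e$ and $f$ within $\ell$ steps of $v$. Hence $d_P(e\times f)\le2\ell$.

At most $2\ell^2$ orbits of cells satisfy this inequality. So both cells at our edge are flipped during the first $2\ell^2$ flips of Lemma 4.1, at indices between $-1$ and $\ell$. By §3.2, they are represented by compressed words $g,g'$ of polynomial size. Applying Lemma 3.1(a) to $g^{-1}g'$ gives a circuit of polynomial size for $\beta$, which proves the bound.

If the endpoint lies on $Q$, translate by $z$ and argue with the cycle for $y$.

*Step 2: both endpoints of every inner edge are within distance $D+1$ of $P\cup Q$.*

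Take an inner edge with label $\beta_0\geq1$. If its head is not on $P\cup Q$, then all four cells at the head lie in $R(P,Q)$, so all four edges there are inner. Going around the head gives a relation (2) with $|\beta|=\beta_0$ and with nonzero integers $\gamma,\gamma'$. Hence one of these four edges has label $\beta_1\ge2^{\beta_0}$.

Repeat with this new edge. There are finitely many orbits of inner edges and the labels increase, so after some number $k$ of steps we reach an edge whose head is on $P\cup Q$. Then $\operatorname{tow}(k)\le\beta_k\le\operatorname{tow}(D)$, so $k\le D$.

*Step 3.* The staircase $Q$ contains exactly one point $(t,-t)$. Suppose $|t|\ge2$, and put $t'=\lfloor t/2\rfloor$. The point $(t',-t')$ lies strictly between $P$ and $Q$, so it is an endpoint of an inner edge. By monotonicity, its distance from $P$ is at least $|t'|$ and its distance from $Q$ is at least $|t-t'|$. Step 2 now gives $|t|\le2D+3$. ∎

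**The algorithm.** For each $|t|\le 2D+3$ and each of the $\ell$ rotations of the sequence of edge parities of $P_y$, form the staircase $\Sigma$ through $(t,-t)$ with that sequence of steps. The set $R(P,\Sigma)$ has at most $\ell(|t|+\ell)$ orbits.

Try to transform $P$ into $\Sigma$ by flipping across these orbits in order of non-decreasing $d_P$. If all the flips are possible, apply MATCH to the resulting cycle and the cycle for $y$.

This takes polynomial time. If $zxz^{-1}=y$, then by Lemma 4.2 one of the staircases is $z^{-1}P_y$. For that staircase the flips succeed by Lemma 4.1, and MATCH succeeds by Lemma 3.2. This proves Theorem A when $\ell_0,\ell_1>0$.

## 5. Elements that translate in one tree

Using the automorphism $a_i\mapsto a_{i+1}$ if necessary, assume $\ell_0=0$. Every axis of $x$ then has the form $\{q\}\times A_1$, with $q\in T_0$ fixed by $x$. Adjacent edges of the same parity have the same type, so an axis consists entirely of edges of type 1 or entirely of edges of type 3.

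Rotate the cycles for $x$ and $y$ so that the vertices with odd index have type 0 or 3. Number the vertices of $A_1$ by the indices $p\in\mathbb Z$ of $P$. Put $c_p=a_0$ for odd $p$ and $c_p=a_2$ for even $p$. Note that $\ell$ is even.

A *row* is a function $\rho:\mathbb Z/\ell\to\mathbb Z\setminus\{0\}$. It defines the element
$$[\rho]=c_1^{\rho(1)}c_2^{\rho(2)}\cdots c_\ell^{\rho(\ell)} .$$
This product is a cycle in two ways: the entries may be placed alternately in $V_0,V_1$, or alternately in $V_3,V_2$. A *half-row* is the restriction of a row to the odd positions or to the even positions.

### 5.1 The strip between two axes

Suppose $zxz^{-1}=y$. If $z^{-1}P_y=P$, then MATCH succeeds at once. Otherwise write
$$P=\{q_0\}\times A_1,\qquad z^{-1}P_y=\{q_{k+1}\}\times A_1,$$
where $q_0,\dots,q_{k+1}$ is a geodesic in $T_0$ and $k\ge0$. The element $x$ fixes this geodesic. By (F3), the whole strip $[q_0,q_{k+1}]\times A_1$ lies in $X$. The lines $L_i=\{q_i\}\times A_1$ are axes of $x$, alternately of types 1 and 3.

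For $0\le i\le k$, let $\sigma_{i,p}\in H$ be the square $[q_i,q_{i+1}]\times[p,p+1]$. Then
$$\sigma_{i,p}=\sigma_{i,p-1}\,c_p^{\rho_i(p)}$$
for a row $\rho_i$, and $\sigma_{i,0}^{-1}x\sigma_{i,0}=[\rho_i]$. The two cycles for $[\rho_i]$ describe the axes $\sigma_{i,0}^{-1}L_i$ and $\sigma_{i,0}^{-1}L_{i+1}$. So MATCH, applied to suitable cycles, succeeds on each consecutive pair in
$$x,\ [\rho_0],\ [\rho_1],\ \dots,\ [\rho_k],\ y. \tag{3}$$
It therefore suffices to compute a list of polynomial size containing all the rows $\rho_i$.

Let $b\in\{a_1,a_3\}$ be the generator corresponding to the type of $L_i$. Call a position $p$ *fixed* at $L_i$ if $c_pbc_p^{-1}=b^2$, and *moving* at $L_i$ if $bc_pb^{-1}=c_p^2$. Fixed and moving positions alternate, and they exchange roles from one line to the next.

For $1\le i\le k$, write $\sigma_{i,p}=\sigma_{i-1,p}b^{\beta_p}$. The integers $\beta_p$ are nonzero and $\ell$-periodic. Going around the vertex $(q_i,p)$ gives
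$$c_p^{\rho_{i-1}(p)}b^{\beta_p}=b^{\beta_{p-1}}c_p^{\rho_i(p)} .$$
By (2), this says
$$
\begin{aligned}
p\text{ fixed:}&\quad \rho_{i-1}(p)=\rho_i(p),&&\beta_{p-1}=2^{\rho_i(p)}\beta_p;\\
p\text{ moving:}&\quad \rho_{i-1}(p)=2^{\beta_p}\rho_i(p),&&\beta_{p-1}=\beta_p .
\end{aligned}\tag{4}
$$

For $0\le i\le k+1$, let $\zeta_i$ be the restriction of a row adjacent to $L_i$ to the positions fixed at $L_i$. By (4) this half-row is well defined, and $\rho_i$ is the union of $\zeta_i$ and $\zeta_{i+1}$.

Let $1\le i\le k$. By (4) and the periodicity of $\beta_p$, the entries of $\zeta_i$ sum to zero. So there is a unique *height function* $h_i$ on the positions moving at $L_i$ such that
$$h_i(p-1)-h_i(p+1)=\zeta_i(p)\quad(p\text{ fixed}),\qquad \min h_i=0. \tag{5}$$
Let $s_i$ be the value of $\beta_p$ at a position of height zero. It is a nonzero integer, and (4) becomes
$$\zeta_{i-1}(p)=2^{\,s_i2^{h_i(p)}}\,\zeta_{i+1}(p)\qquad(p\text{ moving at }L_i). \tag{6}$$

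Put $M_i=\max_p|\zeta_i(p)|$ for $0\le i\le k+1$. For $1\le i\le k$, equation (5) gives $M_i\le\max h_i\le\ell M_i$. By (6),
$$s_i>0\ \Rightarrow\ M_{i-1}\ge2^{2^{M_i}},\qquad\quad s_i<0\ \Rightarrow\ M_{i+1}\ge2^{2^{M_i}}. \tag{7}$$

Call $i\in\{1,\dots,k\}$ *descending* if $M_{i+1}\le M_i$. If $i$ is descending, then (7) gives $s_i>0$ and $M_{i-1}>M_i$. So the descending indices form an initial segment $1,\dots,\kappa$, possibly empty.

### 5.2 Recovering the half-rows

**Lemma 5.1.** From the cycle for $x$ one can compute $\zeta_0$ in polynomial time. Given also one position $p$ moving at $L_0$ and the integer $\lambda(\zeta_1(p))$, one can compute $\zeta_1$ in polynomial time.

*Proof.* Let $b$ be the generator corresponding to $L_0$. The squares $g_p$ and $\sigma_{0,p}$ both contain the edge $e_p$ of $P$, so $\sigma_{0,p}=g_pb^{\theta_p}$ for some $\theta_p\in\mathbb Z$. Hence $c_p^{\rho_0(p)}=b^{-\theta_{p-1}}u_pb^{\theta_p}$. With $u_p=(r_p,m_p)$, this reads
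$$
\begin{aligned}
p\text{ fixed:}&\quad \zeta_0(p)=m_p,&&\theta_p=2^{-m_p}(\theta_{p-1}-r_p);\\
p\text{ moving:}&\quad \zeta_1(p)=2^{-\theta_{p-1}}r_p,&&\theta_p=\theta_{p-1}-m_p .
\end{aligned}
$$
This gives $\zeta_0$. The additional datum gives $\theta_{p-1}=\lambda(r_p)-\lambda(\zeta_1(p))$, and running the recursion through one period gives $\zeta_1$. By (1), all weights in the recursion are at most $w(\theta_{p-1})$ plus the weight of the cycle. ∎

**Lemma 5.2.** From the cycle for $x$ alone, one can compute in polynomial time a list of half-rows with the following property. For every strip as above with $\kappa\ge1$, the list contains $\zeta_0,\dots,\zeta_{\kappa+1}$.

*Proof.* *Step 1: polynomially many candidates for $\zeta_1$.*

Choose $p,p'$ with $h_1(p)=\max h_1=:\eta$ and $h_1(p')=0$. By (6),
$$\nu(\zeta_0(p))=s_12^{\eta}+\nu(\zeta_2(p)),\qquad \nu(\zeta_0(p'))=s_1+\nu(\zeta_2(p')) .$$
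Here $s_1\geq1$. Every nonzero integer $n$ satisfies $0\le\nu(n)\le|n|/2$. Since $M_2\le M_1$, both valuations of $\zeta_2$ lie in $[0,M_1/2]$.

As $M_1/2<2^\eta$, the first equation gives $\lambda(\nu(\zeta_0(p)))=\lambda(s_1)+\eta$. As $s_1+j\le2^js_1$ for integers $j\ge0$, the second gives
$$\lambda(s_1)\le\lambda(\nu(\zeta_0(p')))\le\lambda(s_1)+M_1/2 .$$
Therefore the number
$$\Delta=\lambda(\nu(\zeta_0(p)))-\lambda(\nu(\zeta_0(p')))$$
satisfies $M_1/2\le\Delta\le\ell M_1$. It follows that $|\lambda(M_1)-\lambda(\Delta)|\le\ell$.

We have $M_1=|\zeta_1(p'')|$ for some $p''$. Try all $p,p',p''$ and all integers $|\delta|\le\ell$, and apply Lemma 5.1 with $\lambda(\Delta)+\delta$ as the value of $\lambda(\zeta_1(p''))$. Discard any trial that meets an undefined operation or does not produce a half-row. This gives $O(\ell^4)$ candidates, one of which is $\zeta_1$.

*Step 2: a recursion.*

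Let $1\le i\le\kappa$, and suppose $\zeta_{i-1}$ and $\zeta_i$ are known. Compute $h_i$ from (5), and choose $p$ maximizing it. Then
$$0\le\nu(\zeta_{i+1}(p))<M_{i+1}\le M_i<2^{h_i(p)} .$$
By (6),
$$s_i=\big\lfloor \nu(\zeta_{i-1}(p))/2^{h_i(p)}\big\rfloor, \tag{8}$$
and then (6) gives $\zeta_{i+1}$.

By (7), $M_0\ge\operatorname{tow}(\kappa)$. So $\kappa$ is at most the size of the circuit for $\zeta_0$, which is polynomial.

*Step 3: the weights in the recursion are polynomially bounded.*

Let $W$ be the largest weight of an entry of $\zeta_0$ or $\zeta_1$, or of the valuation of such an entry. By Step 1 and Lemma 2.1, $W$ is polynomially bounded. By (6), the entries of all $\zeta_i$ have weight at most $W$. So all heights have weight at most $\ell W$. It remains to bound the weights of the $s_i$ and of the valuations in (8).

By (4), the sign of $\rho_i(p)$ does not depend on $i$. Both signs occur, because $\zeta_1$ sums to zero. So there is a position $p_0$ with
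$$\rho_i(p_0)<0<\rho_i(p_0+1)\quad\text{for all }i.$$
At any line $L_i$ with $1\le i\le k$, write $\{p_0,p_0+1\}=\{p,p'\}$ with $p$ moving and $p'$ fixed. In both possible cases, (5) and $h_i\ge0$ give
$$h_i(p)\ge|\zeta_i(p')|. \tag{9}$$

Now let $1\le i<\kappa$. At $L_{i+1}$ the roles of $p$ and $p'$ are exchanged, and $s_{i+1}\ge1$. Using (9) at both lines and (6) at $L_{i+1}$, we get
$$h_i(p)\ \ge\ |\zeta_i(p')|\ \ge\ 2^{2^{h_{i+1}(p')}}\ >\ h_{i+1}(p')\ \ge\ |\zeta_{i+1}(p)|\ >\ \nu(\zeta_{i+1}(p)).$$
Since $\nu(\zeta_{i-1}(p))=s_i2^{h_i(p)}+\nu(\zeta_{i+1}(p))$, it follows that
$$\nu(\zeta_{i+1}(p))=\nu(\zeta_{i-1}(p))\bmod 2^{h_i(p)} .$$

Successive reductions modulo powers of 2 amount to a single reduction. So for every $j\le\kappa$, the valuation of $\zeta_j$ at its position in $\{p_0,p_0+1\}$ is the remainder, modulo a power of 2, of the valuation of an entry of $\zeta_0$ or $\zeta_1$. By (1), it has weight at most $W+1$. For $i<\kappa$, the number $s_i2^{h_i(p)}$ is a difference of two such valuations. Hence
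$$w(s_i)\le2W+2\qquad(1\le i<\kappa).$$

By (6), the valuations of *all* entries of $\zeta_0,\dots,\zeta_\kappa$ now have weight at most $W+\kappa(2W+2)$. By (8), $w(s_\kappa)$ exceeds this bound by at most 1.

*The algorithm.* For each candidate from Step 1, run the recursion of Step 2 and record the half-rows obtained. Stop when the bound on $\kappa$ or the bound on the weights is exceeded, or when a step is undefined or does not produce a half-row. By Lemma 2.1 this takes polynomial time. For the correct candidate it produces $\zeta_0,\dots,\zeta_{\kappa+1}$. ∎

### 5.3 End of the proof of Theorem A

The situation is symmetric in $x$ and $y$. Translating the strip by $z$ and reading it from the other side reverses the sequence $\zeta_0,\dots,\zeta_{k+1}$ and shifts the positions by an even number.

Let $Z$ consist of $\zeta_0$, the list of Lemma 5.2, the corresponding half-rows computed from $y$, and all their even shifts. Then $Z$ contains $\zeta_0$ and $\zeta_{k+1}$. If $k=0$, there are no other $\zeta_i$.

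Suppose $k\ge2$, and let $1\le j\le k-1$. If $M_{j+1}\le M_j$, then $j$ is descending, so $\zeta_j$ and $\zeta_{j+1}$ are in the list computed from $x$. Otherwise the line $L_{j+1}$ has a descending index when the strip is read from the side of $y$, so $\zeta_{j+1}$ and $\zeta_j$ are in the list computed from $y$, up to an even shift. Thus $Z$ contains every $\zeta_i$.

Suppose $k=1$. By (5) and (6),
$$\zeta_1(p)=\nu(n_{p-1})-\nu(n_{p+1}),\qquad\text{where } n_{p'}=\nu(\zeta_0(p'))-\nu(\zeta_2(p')) .$$
Apply this formula with $\zeta_2$ running over the even shifts of the half-row read from $y$, and add to $Z$ every half-row that results.

Now $Z$ is computable in polynomial time, and it contains every $\zeta_i$ in all cases. Form a graph whose vertices are $x$, $y$ and the elements $[\rho]$, where $\rho$ runs over all rows made of two members of $Z$. Join two vertices if MATCH succeeds on some pair of their cycles.

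If $x$ and $y$ are conjugate, then they are adjacent or are joined by the path (3). Conversely, the product of the conjugators along a simple path from $x$ to $y$ is a conjugator of polynomial size. This completes the proof of Theorem A. ∎

## 6. Elliptic elements and Theorem C

In $V_i$ we have
$$(t,k)(r,m)(t,k)^{-1}=(2^kr+(1-2^m)t,\ m).$$
Put $I_m=(2^{|m|}-1)\mathbb Z[1/2]$. Then, as in [DMW1],
$$(r,m)\text{ and }(s,n)\text{ are conjugate in }V_i\iff m=n\ \text{ and }\ 2^kr-s\in I_m\text{ for some }k\in\mathbb Z. \tag{10}$$
For $m,r\ne0$, the condition $r\in I_m$ says that $2^{|m|}-1$ divides $\operatorname{odd}(r)$. This is one instance of DIV.

**Lemma 6.1.** Let $x=(r,m)_i\ne1$.

(a) If $m=0$, then $x$ is conjugate in $H$ to $a_{i+1}^{\operatorname{odd}(r)}$. If $m\ne0$ and $r\in I_m$, then $x$ is conjugate in $H$ to $a_i^{\operatorname{odd}(m)}$.

(b) The elements $a_j^u$, with $j\in\mathbb Z/4$ and $u$ odd, are pairwise non-conjugate in $H$.

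(c) If $m\neq0$ and $r\notin I_m$, then an element $y\in V_j$ is conjugate to $x$ in $H$ if and only if $j=i$ and $y$ is conjugate to $x$ in $V_i$.

*Proof.* Part (a) follows from (10) and the defining relations. For (b) and (c), note that the fixed set of a nontrivial element is convex in $X$ and contains no square. Since types are preserved, it is a connected subgraph.

(b) If a nontrivial element $x'$ fixes the edge $g\langle a_j\rangle$, then $g^{-1}x'g=a_j^n$ for a well-defined $n\neq0$. Attach the pair $(j,\operatorname{odd}(n))$ to this edge. By (10), two fixed edges with a common vertex get the same pair. By connectedness, the pair is the same for all fixed edges, so it is a conjugacy invariant of $x'$.

(c) By (10), $x$ is not conjugate in $V_i$ into $\langle a_i\rangle$ or $\langle a_{i+1}\rangle$. So $x$ fixes no edge at the vertex $V_i$, and this is its only fixed vertex. If $zxz^{-1}=y\in V_j$, then $x$ fixes the vertex $z^{-1}V_j$. Hence $j=i$ and $z\in V_i$. ∎

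It remains to remove the quantifier over $k$ in (10).

**Lemma 6.2.** Let $m\ge1$. Let $r=\sum_i\pm2^{e_i}$ and $s=\sum_j\pm2^{f_j}$ have $L$ terms in total. Suppose $r\notin I_m$ and $2^kr-s\in I_m$. Then
$$k\equiv f_j-e_i+\delta\pmod m$$
for some $i,j$ and some integer $|\delta|\le L+1$.

*Proof.* Both sums are non-empty. On the circle $\mathbb Z/m$, colour the points $e_i+k$ red and the points $f_j$ blue. Suppose every red point is at distance at least $L+2$ from every blue point.

Then the circle has a gap of length at least $L+2$. So after multiplying $2^kr-s$ by a power of 2 and reducing the exponents modulo $m$, we may assume that all exponents lie in $[0,m-L-2]$. The resulting integer is divisible by $2^m-1$ and has absolute value at most $L2^{m-L-2}<2^m-1$. It is therefore zero.

Sort its terms by exponent and split them into maximal runs of one colour. A run with greatest exponent $e$ has a sum of absolute value less than $2^{e+L+2}$, while all later terms are divisible by $2^{e+L+2}$. By induction from the lowest run, every run sums to zero. So the red terms sum to zero, which gives $r\in I_m$, a contradiction. ∎

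*Proof of Theorem C.* We first decide conjugacy using an oracle for DIV. By Theorem A and Lemma 3.1, we may assume that $x=(r,m)_i$ and $y=(s,n)_j$ are nontrivial. The oracle tells us which of the cases (a) and (c) of Lemma 6.1 applies to each.

If both are in case (a), use part (b). Otherwise we may assume that $x$ is in case (c), and we must check that $i=j$ and that (10) holds. Only $k$ modulo $|m|$ matters in (10). Lemma 6.2, applied to the NAFs of $r$ and $s$, gives polynomially many candidates for $k$, and each is tested with one oracle query.

For the converse we use an observation from [DMW1]: for $m\ge1$ and $N\ge0$, we have $m\mid N$ if and only if $2^m-1\mid 2^N-1$. By (10) and Lemma 6.1(c),
$$m\mid N\iff a_1^{2^N-1}a_0^m\ \text{ is conjugate in $H$ to }\ a_0^m. \tag{11}$$
This reduces DIV to conjugacy of compressed words. Signs and the case $m=0$ are handled by comparisons.

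Finally, the identities
$$a_i^{n\pm n'}=a_i^n\,(a_i^{n'})^{\pm1},\qquad a_i^{n2^{e}}=a_{i-1}^{e}\,a_i^n\,(a_{i-1}^{e})^{-1} \tag{12}$$
convert a circuit with $S$ gates and value $n$ into an ordinary word of length at most $3^S$ for $a_i^n$. So (11) also gives an exponential-time reduction of DIV to conjugacy of ordinary words. This proves the last statement of the theorem. ∎

## 7. Hardness: proof of Theorem B

The conversion just described is exponential in general. We construct hard instances of DIV that nest exponentiation only to bounded depth, so that it becomes polynomial.

We reduce from unsatisfiability. Let $\Phi$ be a formula in conjunctive normal form with variables $\xi_1,\dots,\xi_n$ and $k\ge1$ clauses, each containing three distinct variables.

**Step 1: roots of unity.** We use Plaisted's encoding of assignments [Pl]. Let $p_1,\dots,p_n$ be the first $n$ primes, and put $M=p_1\cdots p_n$. An $M$-th root of unity $\omega$ defines an assignment in which $\xi_i$ is true if and only if $\omega^{M/p_i}=1$. Every assignment arises: take the product of a primitive $p_i$-th root of unity for each false $\xi_i$.

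The polynomial
$$\chi_i(U)=\frac1{p_i}\sum_{j=0}^{p_i-1}U^{jM/p_i}$$
takes the value 1 at $\omega$ if $\xi_i$ is true, and 0 otherwise. Define
$$F(U)=M\sum_{\text{clauses }C}\ \prod_{\xi_i\in C}(1-\chi_i(U))\prod_{\neg\xi_i\in C}\chi_i(U),$$
with exponents reduced modulo $M$. Then $F\in\mathbb Z[U]$. It has polynomially many terms, and its coefficients and exponents are computable in binary in polynomial time.

The value $F(\omega)$ is $M$ times the number of clauses falsified by $\omega$. Put
$$G(U)=\prod_{j=1}^k(F(U)-jM).$$
The reduction never expands $G$. We have
$$\Phi\text{ is unsatisfiable}\iff U^M-1\text{ divides }G(U).$$

**Step 2: integers.** Let $\|\cdot\|$ denote the sum of the absolute values of the coefficients, and put $K=(\|F\|+kM)^k$. Let $B=2^L$ be the least power of 2 with $B\ge K+2$. Put
$$\alpha=LM,\qquad \mu=2^\alpha-1=B^M-1 .$$
The integer $\alpha$ has polynomially many bits.

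The remainder $R$ of $G$ modulo $U^M-1$ satisfies $\|R\|\le K$. Hence $|R(B)|\le KB^{M-1}<\mu$. Moreover $R(B)=0$ only if $R=0$, since otherwise $B$ would divide the lowest nonzero coefficient of $R$. Therefore
$$\Phi\text{ is unsatisfiable}\iff\mu\mid G(B). \tag{13}$$

**Step 3: moving $F(B)$ into an exponent.** Put $q=F(B)+\mu$. Since $|F(B)|+kM\le KB^{M-1}<\mu$, we have $q>kM$. Define
$$m=\mu^{k+1},\qquad N=\prod_{j=1}^k\big(2^{\alpha q}-1-jM\mu\big).$$
We have $2^{\alpha q}=(1+\mu)^q\ge1+q\mu$, so $N>0$.

Also $(1+\mu)^q\equiv1+q\mu\pmod{\mu^2}$. So the $j$-th factor of $N$ is $\mu$ times an integer congruent to $F(B)-jM$ modulo $\mu$. Hence $N=\mu^kN'$ with $N'\equiv G(B)\pmod\mu$. By (13),
$$\Phi\text{ is unsatisfiable}\iff m\mid N. \tag{14}$$

**Step 4: short words.** Say that an integer has *level 0* if it is given in binary with polynomially many bits. Say that it has *level $j+1$* if it is given as a sum of polynomially many terms $c\,2^e$, with $c$ of level 0 and $e\ge0$ of level $j$.

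By (12) and Horner's rule, an integer $c$ of level 0 yields words for the $a_i^c$ of length linear in its number of bits. By (12) again, each further level multiplies the length by a polynomial. So for an integer $c$ of bounded level, we can construct in polynomial time both a circuit for $c$ and ordinary words for the $a_i^c$.

The integer $m=(2^\alpha-1)^{k+1}$ has level 1, by the binomial theorem. The integer $\alpha q=\alpha(F(2^L)+2^\alpha-1)$ also has level 1. Now expand
$$\prod_{j=1}^k\big(Y-1-jM(Z-1)\big)=\sum_{u+v\le k}c_{uv}Y^uZ^v .$$
There are at most $(k+1)^2$ coefficients, and they are computable in binary in polynomial time. Substituting $Y=2^{\alpha q}$ and $Z=2^\alpha$ gives
$$N=\sum_{u+v\le k}c_{uv}\,2^{u\alpha q+v\alpha}.$$
So $N$ has level 2, and $2^N-1$ has level 3.

By (14), DIV is coNP-hard. We can also construct ordinary words for $a_1^{2^N-1}a_0^m$ and $a_0^m$ in polynomial time. By (11) and (14), they are conjugate in $H$ if and only if $\Phi$ is unsatisfiable. So the conjugacy problem of $H$ is coNP-hard.

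**Step 5: the Baumslag–Gersten group.** In $BG$, the identities $t^e=\tau a^e\tau^{-1}$ and $a^{n2^e}=t^ea^nt^{-e}$ take the place of (12). So we can construct words for $x=a^{2^N-1}t^m$ and $y=t^m$ in polynomial time.

If $m\mid N$, then $x$ and $y$ are conjugate in $\langle a,t\rangle\cong BS(1,2)$, by (10). If $m\nmid N$, then $x$ is not conjugate in $\langle a,t\rangle$ into $\langle a\rangle$ or $\langle t\rangle$. In that case $x$ fixes exactly one vertex of the Bass–Serre tree of the HNN extension with stable letter $\tau$. Since $y$ fixes an edge of this tree, $x$ and $y$ are not conjugate in $BG$.

By (14), the conjugacy problem of $BG$ is coNP-hard. This completes the proof of Theorem B. ∎
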